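\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Dbl}{\operatorname{Dbl}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Self-Dual Polytopes\\ That Cannot Be Made Self-Polar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
  We show that a polytope may be self-dual for purely combinatorial
  reasons. In every dimension $d\ge4$ there are infinitely many
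  self-dual $d$-polytopes none of whose realizations is even
  projectively equivalent to its polar. This answers a question of
  Jensen, who asked whether every self-dual polytope has a self-polar
  realization. The bound on the dimension is best possible.

  The examples have an involutive duality under which no vertex lies in
  its dual facet. Thus they also show that this condition does not
  characterize the combinatorial types of self-dual polyhedral cones.
  One step uses cuts in special position, like the deep truncations of Paffenholz and
  Ziegler.
\end{abstract}

\section*{Introduction}

A convex polytope is \emph{self-dual} if its face lattice is isomorphic
to the opposite lattice. It is \emph{self-polar} if its polar is its
image under an orthogonal map, and \emph{negatively self-polar} if this
map is $x\mapsto-x$. Negatively self-polar polytopes were used by
Lov\'asz \cite{Lov} to bound chromatic numbers of distance graphs on
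spheres. They are the cross sections of the self-dual polyhedral cones
studied by Barker and Foran \cite{BF}. On the combinatorial side,
Gr\"unbaum and Shephard \cite{GS} drew attention to the various ways in
which a $3$-polytope can be self-dual.

Self-polar polytopes are self-dual. Up to dimension three there is a
converse: every self-dual polytope has a self-polar realization (see
Section~\ref{subsec:known}). Jensen \cite{Jen} asked whether this holds
in all dimensions. The question has a natural companion for cones. The
duality of a negatively self-polar polytope is \emph{strongly
involutive}, that is, it is an involution and no vertex lies in its dual
facet. Is every polytope with such a duality combinatorially equivalent
to a negatively self-polar one? Gouveia and Louren\c{c}o \cite{GL}
approached this realization problem by semidefinite programming. As far
as we know, both questions were open in every dimension $d\ge4$.

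In this paper we answer both in the negative, by one family of examples
(Theorem~\ref{thm:main}):
\begin{enumerate}
\item For each $d\ge4$ there are infinitely many combinatorial types of
  $d$-polytopes that have a strongly involutive duality.
\item The types can be chosen such that no realization is projectively
  equivalent to its polar, with respect to this or any other duality.
\end{enumerate}
We first describe a doubling operation that turns a face lattice with a
self-dual facet into a self-dual lattice (Section~\ref{sec:lattices}).
Then we find incidence conditions that hold for a certain polygon and
for its polar, but for no polygon that is its own polar
(Section~\ref{sec:polygons}). Finally we write these conditions into the
face lattice of a $4$-polytope, and double (Section~\ref{sec:polytopes}).
Consequences for cones and slack matrices are collected in
Section~\ref{sec:corollaries}.

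The third step uses cuts in special position, as do Paffenholz and Ziegler \cite{PZ}. They
realize the dual of their $E_1$-construction by truncating a polytope so
deeply that the two cuts at the ends of an edge leave just one point of
it. Such cuts are in special position, and whether they exist depends on
the realization. Similarly, two of our cuts
leave just one chord of a polygonal face. They can be made as required
only if three given chords of the polygon lie on concurrent lines, and
the resulting face lattice remembers that they do.

Other ingredients have precedents as well. Controlling a $2$-face of a
$4$-polytope, and passing its shape through a connected sum, is the
method of Richter-Gebert \cite{RG}. Below \cite{Bel} and Dobbins
\cite{Dob} used it to prescribe the shape of a face completely. Here it
is essential to prescribe only a part of the shape. Self-dual polytopes
were obtained by gluing a polytope to its dual by Novik and Zheng
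\cite{NZ}, with a different gluing operation.

\section{Self-dual lattices}\label{sec:lattices}

For the basic theory of polytopes see \cite{Gr} and \cite{Zie}. We
identify faces with elements of the face lattice, whose least and
greatest elements are $\hat0$ and $\hat1$. A \emph{realization} of a
polytope is any polytope with the same face lattice. For $x\in\R^d$ we
put $\hat x:=(1,x)$, and for a $d$-polytope $P\subset\R^d$ we write
$\hat P\subset\R^{d+1}$ for the cone spanned by the vectors $\hat x$,
$x\in P$. Two polytopes are projectively equivalent if their cones are
linearly isomorphic. The cone of the polar of $P$ is linearly isomorphic
to the dual cone of $\hat P$.

\begin{definition}
  A \emph{duality} of a lattice is an order-reversing automorphism of
  its underlying set, that is, an isomorphism onto the opposite lattice.
  A duality $\delta$ is \emph{strongly involutive} if
  $\delta^2=\mathrm{id}$ and no atom $v$ satisfies $v\le\delta(v)$.

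  A polytope $P$ is \emph{projectively self-dual} if $\hat P$ is
  linearly isomorphic to its dual cone.
\end{definition}

Self-polar polytopes are projectively self-dual. If $P$ is projectively
self-dual, then the linear isomorphism gives a bilinear form $b$ on
$\R^{d+1}$ and a duality $\delta$ of the face lattice such that
\begin{equation}\label{eq:form}
  b(\hat v,\hat w)=0\quad\Longleftrightarrow\quad w\in\delta(v)
  \qquad\text{for all vertices $v,w$ of $P$.}
\end{equation}

\begin{example}\label{ex:pyr}
  Let $G$ be an $N$-gon, $N$ odd. We label its vertices and edges
  cyclically by $\Z/2N\Z$, and call the faces with labels $j$ and $j+N$
  \emph{opposite}. Exchanging opposite faces, and exchanging $\emptyset$
  with $G$, is a strongly involutive duality $\tau_G$.

  Let $F$ be an iterated pyramid over $G$ with set of apices $I$. Its
  faces are the sets $\conv(y\cup I')$, for faces $y$ of $G$ and
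  $I'\subseteq I$. The rule
  \[
  \tau_F\bigl(\conv(y\cup I')\bigr):=
  \conv\bigl(\tau_G(y)\cup(I\setminus I')\bigr)
  \]
  defines a strongly involutive duality of $F$.
\end{example}

\begin{definition}[The double]
  Let $L$ be the face lattice of a polytope, let $F$ be a coatom of $L$,
  and let $\tau$ be an involutive duality of $[\hat0,F]$. The poset
  $\Dbl(L,F,\tau)$ consists of $\hat0$, $\hat1$, and two elements $y$ and
  $y^*$ for each $y\in L\setminus\{\hat0,F,\hat1\}$. Its proper part has
  the following relations:
  \begin{itemize}
  \item $y\le z$ and $z^*\le y^*$, whenever $y\le z$ holds in $L$;
  \item $y\le z^*$, whenever $y,z<F$ and $y\le\tau(z)$.
  \end{itemize}
\end{definition}

\begin{lemma}\label{lem:star}
  The map that exchanges $y$ with $y^*$, and $\hat0$ with $\hat1$, is an
  involutive duality of $\Dbl(L,F,\tau)$. It is strongly involutive if
  $\tau$ is.
\end{lemma}

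\begin{proof}
  The map reverses the order because $y\le\tau(z)$ is equivalent to
  $z\le\tau(y)$. The relation $y^*\le y$ never holds, and $y\le y^*$
  requires $y\le\tau(y)$.
\end{proof}

To realize the double we use \emph{connected sums}
\cite[Sect.~3.2]{RG}. Suppose that a facet of one $d$-polytope is
projectively equivalent to a facet of another. Then the two polytopes
have projective images that intersect in these facets, identified by the
given equivalence, and whose union is a polytope. The proper faces of
the union are precisely the proper faces of the two pieces, except for
the common facet.

\begin{proposition}\label{prop:double}
  Let $T^+$ and $T^-$ be polytopes with face lattice $L$, and let $F^+$
  and $F^-$ be their facets given by $F$. Assume that there is a
  projective equivalence between $F^+$ and the polar of $F^-$ under
  which the face $\tau(y)$ of $F^+$ corresponds to the face polar
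  to~$y$, for all $y\le F$. Then $\Dbl(L,F,\tau)$ is the face lattice of
  a polytope.
\end{proposition}

\begin{proof}
  Write $y^*$ for the face of the polar of $T^-$ that is dual to $y$.
  Truncate the vertex $F^*$. The new facet $F'$ is the vertex figure at
  $F^*$, so it is projectively equivalent to the polar of $F^-$. The
  truncated face $y^*$ meets $F'$ only if $y<F$, and then it meets $F'$
  in the face polar to $y$. By assumption we may form the connected sum
  with $T^+$ along $F'$ and $F^+$, in which $y^*\cap F'$ is identified
  with $\tau(y)$. Its faces and their inclusions are those in the
  definition of the double.
\end{proof}

Note that $T^+$ and $T^-$ may be different realizations of $L$. Our aim
is to make this unavoidable.

\section{Polygons}\label{sec:polygons}

All polygons are convex and labelled as in Example~\ref{ex:pyr}. A
\emph{chord} is a segment between two vertices; edges count as chords.

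\begin{definition}
  A \emph{condition} on $N$-gons is a set of three pairwise disjoint
  chords, specified by the labels of their endpoints. A polygon
  \emph{satisfies} the condition if the three lines spanned by the
  chords have a common point in the projective plane.
\end{definition}

The common point necessarily lies outside the polygon.

\begin{theorem}\label{thm:polygon}
  There are an odd number $N$, a finite set $\CC$ of conditions, and two
  $N$-gons $G^+$ and $G^-$ with the following properties.
  \begin{itemize}
  \item[\rm(1)] Both $G^+$ and $G^-$ satisfy $\CC$.
  \item[\rm(2)] The polygon $G^-$ is a linear image of the polar of
    $G^+$, and its face with label $j$ is polar to the face of $G^+$ with
    label $j+N$.
  \item[\rm(3)] If $G$ is any $N$-gon that satisfies $\CC$, then there
    is no bilinear form $b$ on $\R^3$ such that, for all vertices $v,w$
    of $G$, one has $b(\hat v,\hat w)=0$ if and only if $w$ lies on the
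    edge opposite to $v$.
  \end{itemize}
\end{theorem}

The rest of this section contains the proof. The polygons $G^+$ and
$G^-$ will be close to the unit circle, and they will have some of their
vertices and edge lines in common. The conditions $\CC$ will determine
these common parts up to a projective transformation.

\subsection{The construction}

Divide the unit circle by $16$ equally spaced points, the \emph{sites},
and let $\eps>0$ be small. Within distance $\eps$ of eight consecutive
sites we choose, one at each site, seven rational points
\[
x_1,\ x_2,\ x_3,\ u_1,\ u_2,\ u_3,\ \omega
\]
of the circle and a closed arc $J$. Let $R$ be the rotation by an angle
$\theta\in(0,\eps)$ for which $\gamma:=\cos\theta$ is rational. For a
unit vector $u$ let $\ell(u)$ be the line $\{z:\ip zu=\gamma\}$. We call
the six points $\pm x_k$ and the six lines $\ell(\pm u_k)$ \emph{marked}.

Next we choose finitely many points in $J$. Let $z$ be a rational point
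of the projective plane outside the circle, such that a tangent through
$z$ touches the circle in the interior of $J$. A secant through $z$ and
one rational point of the circle meets the circle in a second rational
point. Hence there are infinitely many secants through $z$ with both
endpoints rational and in $J$. We use this in two ways.
\begin{itemize}
\item For each marked point $x$ choose two rational points $a$ in the
  interior of $J$. For each of them choose a rational point $z$ on the
  line $xa$, slightly beyond $a$, and two such secants through $z$ that
  are different from the line $xa$.
\item On each marked line choose two different points $z$ in which it
  meets tangents at rational interior points of $J$. For each of them
  choose two such secants through $z$.
\end{itemize}

A rational projective transformation takes the circle to the parabola
$\{(t,t^2)\}$ and $\omega$ to its point at infinity. Then $J$ becomes a
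bounded interval of parameters $t$, and the finitely many points of $J$
that we have chosen have rational parameters. Let $n$ be a large common
denominator, and let $a_0,\dots,a_r$ be all points of $J$ with parameter
in $\frac1n\Z$, in counterclockwise order. We may assume $r\ge5$.

We now prescribe a chain of consecutive faces of $G^+$ at each site. The
chains are listed counterclockwise; points stand for vertices, and lines
for edges that lie on them.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
site of & chain at this site & chain at the antipodal site\\
\hline
$x_k$ & $x_k$,\ \ $\ell(Rx_k)$ & $\ell(-Rx_k)$,\ \ $-x_k$\\
$u_k$ & $Ru_k$,\ \ $\ell(u_k)$ & $\ell(-u_k)$,\ \ $-Ru_k$\\
$\omega$ & $\omega$,\ \ the tangent at $\omega$
         & $\ell(-R\omega)$,\ \ $-\gamma R\omega$\\
$J$ & $a_0,\dots,a_r$, with the edges
    & $\ell(-Ra_0),\dots,\ell(-Ra_r)$, with the\\[-1mm]
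    & between them & vertices between them\\
\hline
\end{tabular}
\end{center}
In each chain of the first three rows the point lies on the line. To
both ends of every chain we attach a \emph{flag}, that is, a point on a
line. In the first three rows this is the given point with the given
line. In the last row it is $a_i$ with its tangent, respectively
$-\gamma Ra_i$ with $\ell(-Ra_i)$, for $i\in\{0,r\}$. As $\eps\to0$,
each flag tends to its site together with the tangent there.

Let $(p,\ell)$ be the last flag of a chain and $(p',\ell')$ the first
flag of the next one, and let $o=\ell\cap\ell'$. We fill the gap inside
the triangle $pop'$. The way to do this depends on the types of the two
faces next to the gap:
\begin{itemize}
\item between two vertices insert the edge $pp'$;
\item between two edges insert the vertex $o$;
\item between an edge and a vertex insert the midpoint of $po$ and the
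  edge from there to~$p'$;
\item between a vertex and an edge insert the edge from $p$ to the
  midpoint of $op'$, and this midpoint.
\end{itemize}
For small $\eps$ the resulting closed curve turns strictly left at every
vertex, by a total angle of $2\pi$. So it bounds a convex polygon $G^+$,
which contains the origin in its interior.

Antipodal chains have the same length, with the roles of vertices and
edges exchanged. The same is then true for antipodal gaps. Consequently
$G^+$ has an odd number $N$ of vertices, and the $i$-th face of any chain
is opposite to the $i$-th face of the antipodal chain.

Now put
\[
G^-:=\{p\in\R^2:\ip z{Rp}\ge-\gamma\text{ for all }z\in G^+\},
\]
which is the image of the polar of $G^+$ under $-\gamma R^{-1}$. Label
its faces as demanded in~(2). An edge of $G^+$ on the line $\ell(-Rp)$
is polar to the vertex $p$ of $G^-$. A vertex $-Ru$ of $G^+$ is polar to
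an edge of $G^-$ on $\ell(u)$, and the vertex $-\gamma R\omega$ is polar
to an edge on the tangent at $\omega$. So the table shows:
\begin{equation}\label{eq:common}
\parbox{0.85\textwidth}{The vertices $\pm x_k$, $\omega$, $a_i$, and
  edges on the marked lines and on the tangent at~$\omega$, occur both
  in $G^+$ and in $G^-$, with the same labels.}
\end{equation}
Let $e_\omega$ denote the edge on the tangent at $\omega$. The set $\CC$
consists of the following conditions.
\begin{itemize}
\item[(C1)] $\{a_ia_{i+1},\ a_{i-1}a_{i+2},\ e_\omega\}$ for
  $1\le i\le r-2$.
\item[(C2)] $\{a_{i-1}a_{i+1},\ a_{i-2}a_{i+2},\ e_\omega\}$ for
  $2\le i\le r-2$.
\item[(C3)] $\{a_{i-2}a_{i-1},\ a_i\omega,\ a_{i+1}a_{i+2}\}$ for $i=2,3$.
\item[(C4)] For each of the chosen points $z$: the chords on the two
  secants through $z$, together with the chord $xa$, respectively the
  edge on the marked line, for which $z$ was chosen.
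\end{itemize}
In each case the three chords are pairwise disjoint. The first three
families hold in $G^+$, since for the parabola the line through the
points with parameters $s$ and $t$ has slope $s+t$, and since the
configuration in (C3) is symmetric about the vertical line through $a_i$.
The last family holds by construction. By \eqref{eq:common} they all hold
in $G^-$ as well. This establishes (1) and~(2).

\subsection{The obstruction}

\begin{lemma}\label{lem:rigid}
  If $G$ satisfies $\CC$, then a projective transformation of the plane
  takes the vertices and edge lines of $G$ that carry the labels of the
  marked points and lines to these marked points and lines.
\end{lemma}

\begin{proof}
  In this proof $a_i$, $\omega$ and $e_\omega$ denote the faces of $G$
  with the respective labels. Send the line of $e_\omega$ to infinity.
  The points $a_i$ remain finite, and no three of them are collinear. By
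  (C1) there are numbers $\lambda_i$ with
  \[
  a_{i+2}-a_{i-1}=\lambda_i(a_{i+1}-a_i).
  \]
  Adding two consecutive equations gives
  \[
  a_{i+2}-a_{i-2}=(\lambda_i-1)(a_{i+1}-a_i)+(\lambda_{i-1}-1)(a_i-a_{i-1}).
  \]
  By (C2) this vector is parallel to $a_{i+1}-a_{i-1}$. Hence all the
  $\lambda_i$ have the same value~$\lambda$.

  For $i\in\{2,3\}$ the vectors $D_i:=a_{i+1}-a_{i-1}$ and
  $\Delta_i:=a_{i+1}-2a_i+a_{i-1}$ are linearly independent, and
  \[
  a_{i\pm1}=a_i+\tfrac12\bigl(\Delta_i\pm D_i\bigr),\qquad
  a_{i\pm2}=a_i+\tfrac12\bigl((\lambda+1)\Delta_i\pm(\lambda-1)D_i\bigr).
  \]
  So the affine reflection with axis $a_i+\R\Delta_i$ that reverses $D_i$
  exchanges the two distinct lines $a_{i-2}a_{i-1}$ and $a_{i+1}a_{i+2}$.
  They therefore meet on the axis, possibly at infinity, in a point
  other than $a_i$. By (C3) the axis is the line $a_i\omega$. As $\omega$
  is at infinity, $\Delta_2$ and $\Delta_3$ are parallel. But
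  \[
  \Delta_3-\Delta_2=(\lambda-3)(a_3-a_2),
  \]
  and $\Delta_2$ is not parallel to $a_3-a_2$. Thus $\lambda=3$.

  This says that the third differences of the sequence $(a_i)$ vanish,
  so an affine map takes $a_i$ to $(i,i^2)$ for all $i$. The same holds
  for $G^+$. After a projective transformation we may therefore assume
  that $G$ and $G^+$ have the same vertices $a_0,\dots,a_r$.

  Then the common point of each condition in (C4) is the original point
  $z$, since it lies on two lines spanned by these vertices. Each marked
  point is the intersection of two lines $az$, and each marked line is
  spanned by two points $z$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}(3)]
  Suppose that $b$ exists. For a vertex $v$ the linear form
  $b(\hat v,\cdot)$ defines the line of the opposite edge. These forms
  span the dual space, so $b$ is nondegenerate.

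  The relation ``$w$ lies on the edge opposite to $v$'' is symmetric in
  $v$ and $w$. So $b(\hat v,\cdot)$ and $b(\cdot,\hat v)$ are
  proportional. In terms of matrices, every $\hat v$ is an eigenvector of
  $b^{-1}b^{\mathsf T}$. Any three of these $N\ge4$ vectors are
  independent, so $b^{\mathsf T}$ is a multiple of $b$, and
  $b^{\mathsf T}=\pm b$. A skew-symmetric $3\times3$ matrix is singular,
  so $b$ is symmetric.

  Use the coordinates provided by Lemma~\ref{lem:rigid}, and write
  \[
  b=\begin{pmatrix}\beta&m^{\mathsf T}\\ m&S\end{pmatrix},
  \qquad \beta\in\R,\quad m\in\R^2 .
  \]
  According to the table, the vertex $-x_k$ lies on the edge opposite to
  $x_k$. Thus $\beta=x_k^{\mathsf T}Sx_k$ for three pairwise non-parallel
  unit vectors $x_k$, which forces $S=\beta I$. Since $b$ is
  nondegenerate we may scale it so that $\beta=1$. Then $|m|\ne1$, and
  \[
  (1-|m|^2)\,b^{-1}=
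  \begin{pmatrix}1&-m^{\mathsf T}\\
  -m&(1-|m|^2)I+mm^{\mathsf T}\end{pmatrix}.
  \]
  Again by the table, the vertex opposite to the edge on $\ell(u_k)$ lies
  on $\ell(-u_k)$. So the linear forms $(\gamma,-u_k)$ and $(\gamma,u_k)$
  of these two lines are orthogonal with respect to $b^{-1}$. This means
  $\gamma^2=1-|m|^2+\ip m{u_k}^2$, or
  \[
  \det(m,u_k)^2=\sin^2\theta>0\qquad\text{for }k=1,2,3.
  \]
  However, up to sign at most two unit vectors $u$ satisfy
  $|\det(m,u)|=\sin\theta$, while the $u_k$ are pairwise non-parallel.
  This is a contradiction.
\end{proof}

\section{Polytopes}\label{sec:polytopes}

We first build a $4$-polytope whose face lattice imposes a given set of
conditions on one of its $2$-faces. Then we apply the doubling operation.

\subsection{Conditions via deep truncation}\label{subsec:trunc}

\begin{definition}[Trimming]
  Let $H$ be a facet of a polytope $P$, and let $h$ be an affine function
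  that is nonnegative on $P$ and vanishes on $H$ but not on $P$. Let $f$
  be an affine function that takes both signs on $H$. We \emph{trim $H$
  by $f$} if we intersect $P$ with the half-space $\{h+\eps f\ge0\}$, for
  sufficiently small $\eps>0$.
\end{definition}

The function $h+\eps f$ is positive at all vertices outside $H$, and on
$H$ it has the sign of $f$. The face lattice of the intersection of a
polytope with a half-space is determined by the original face lattice and
the signs at the vertices. So the combinatorial result of trimming
depends only on the signs of $f$ at the vertices of $H$. The facet $H$ is
replaced by the facet $H\cap\{f\ge0\}$. Faces disjoint from $H$ are not
changed, and every face not contained in $H$ leaves a face of the same
dimension. We will apply all this to cones and linear forms.

\begin{proposition}\label{prop:force}
  Let $\CC$ be a finite set of conditions that is satisfied by some
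  $N$-gon. There is a combinatorial $4$-polytope $T_\CC$ with a labelled
  $N$-gonal face $G_0$, which is the base of a pyramidal facet $F_0$,
  such that the following holds.
  \begin{itemize}
  \item[\rm(1)] For every $N$-gon $G$ that satisfies $\CC$ there is a
    realization of $T_\CC$ in which $G_0$ is projectively equivalent to
    $G$, with the same labels.
  \item[\rm(2)] Let $Q$ be any polytope whose boundary complex has a
    subcomplex isomorphic to the complex of all proper faces of $T_\CC$
    other than $F_0$. Then the face $G_0$ of $Q$ satisfies~$\CC$.
  \end{itemize}
\end{proposition}

\begin{proof}
  (1): Let $G$ satisfy $\CC$. Number the conditions from $1$ to $K$, and
  put $M:=2K+1$. Choose linear forms $\alpha_1,\dots,\alpha_M$ on $\R^3$
  that are positive on $\hat G\setminus\{0\}$, such that $\alpha_{2k}$
  vanishes at the common point of the $k$-th condition. This is possible
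  since that point lies outside $G$. Put
  $\sigma_s:=\alpha_1+\dots+\alpha_s$ for $0\le s\le M$, and consider the
  pointed $5$-dimensional cone
  \[
  \Bigl\{(x,y,t)\in\hat G\times\R\times\R\ :\
  t\ge\sum_{s=0}^M|y-\sigma_s(x)|\Bigr\}.
  \]
  It is the cone of a $4$-polytope. This polytope has an edge $pq$, given
  by $x=0$, where $p$ is the end with $y<0$. Its other vertices are points
  $v_0,\dots,v_M$ for each vertex $v$ of $G$, where $v_s$ has $x=\hat v$
  and $y=\sigma_s(\hat v)$. We need the following faces:
  \begin{itemize}
  \item the \emph{rows} $G_s=\conv\{v_s:v\text{ a vertex of }G\}$, which
    are projectively equivalent to~$G$;
  \item the \emph{columns} $\conv\{p,q,v_0,\dots,v_M\}$, which are
    $2$-faces, one for each vertex $v$ of~$G$;
  \item the prisms $H_s=\conv(G_{s-1}\cup G_s)$ for $1\le s\le M$, and
    the pyramids $F_0=\conv(G_0\cup\{p\})$ and $\conv(G_M\cup\{q\})$.
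  \end{itemize}
  The prisms and the pyramids are facets. There is one further facet over
  each edge of $G$. The face lattice depends only on $N$ and $M$.

  Now we treat the $k$-th condition in the prism $H_s$, $s=2k$. In the
  chart $\alpha_s=1$ this prism is $G\times[0,1]$, with last coordinate
  $\eta:=y-\sigma_{s-1}(x)$. Here the three chords of the condition are
  parallel. So one of them, $c_2$, separates the other two, $c_1$ and
  $c_3$. Which one this is can be read off from the labels. Choose an
  affine function $\varphi$ on $G$ that has constant values
  $\kappa_1<0<\kappa_3$ on $c_1$ and $c_3$, and the value $0$ on $c_2$.
  We trim the prism by
  \[
  f_1:=\varphi-\kappa_1\eta,\qquad\text{and then the remaining facet by}
  \qquad f_2:=\kappa_3\eta-\varphi .
  \]
  At a vertex of the prism the signs of $f_1$ and $f_2$ are determined by
  its position relative to the three chords, and thus by the labels. The
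  vertices of the facet that are created by the first cut lie on edges
  $v\times[0,1]$ with $\kappa_1<\varphi(v)<0$, so $f_2$ is positive there.
  Hence the combinatorial effect of both cuts is independent of $G$.

  What is left of the prism is the facet
  \[
  H_s'=\bigl\{(x,\eta)\in G\times[0,1]:
  \kappa_1\eta\le\varphi(x)\le\kappa_3\eta\bigr\}.
  \]
  In particular, only the chord $c_2$ remains of the row $G_{s-1}$. The
  facet $H_s'$ has three $2$-faces given by $f_1=0$, by $f_2=0$ and by
  $\eta=1$. Their pairwise intersections are the three edges
  \begin{equation}\label{eq:edges}
    c_2\times\{0\},\qquad c_1\times\{1\},\qquad c_3\times\{1\}.
  \end{equation}

  The prisms $H_2,H_4,\dots,H_{2K}$ are pairwise disjoint, and they are
  disjoint from $F_0$ and from $pq$. So we can trim them one after the
  other without interference. The combinatorial type $T_\CC$ of the result
  does not depend on $G$. It still has the faces $G_0$, $F_0$ and $pq$.
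  Each column has left a $2$-face, again called a column, that contains
  $p$, $q$, $v_0$ and all surviving vertices~$v_s$.

  (2): Let $\pi$ be the projection of the ambient projective space of $Q$
  from the line $pq$. It maps the columns to distinct vertices of the edge
  figure of $Q$ at $pq$, and no three of these are collinear. Therefore
  $\pi$ is a projective isomorphism on the plane of $G_0$. Moreover
  $\pi(v_s)=\pi(v_0)$ for every surviving vertex $v_s$.

  Fix a condition, and consider the corresponding $3$-face $H_s'$ of $Q$.
  The planes of its three distinguished $2$-faces lie in a projective
  $3$-space, so they have a common point. This point lies on the lines of
  the three edges \eqref{eq:edges}. These lines do not meet the line $pq$,
  because the two ends of each edge have different images under $\pi$. So
  their images are three concurrent lines. These are also the images of
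  the lines of the chords $c_1,c_2,c_3$ of $G_0$. Hence $G_0$ satisfies the
  condition.
\end{proof}

\subsection{Gluing to the dual}

\begin{theorem}\label{thm:main}
  For every $d\ge4$ there are infinitely many combinatorial types of
  $d$-polytopes that have a strongly involutive duality, but no
  projectively self-dual realization. These polytopes are not joins.
\end{theorem}

\begin{proof}
  Take $N$, $\CC$, $G^+$ and $G^-$ from Theorem~\ref{thm:polygon}. We
  modify $T_\CC$ by taking pyramids and by \emph{stacking}, that is, by
  adding a vertex slightly beyond a facet. Both operations can be
  performed on any realization. Stacking keeps all proper faces except
  the facet to which it is applied.

  First form the $(d-4)$-fold pyramid over $T_\CC$, with apices
  $p_1,\dots,p_{d-4}$. Stack a vertex $o$ onto its facet
  $\conv(F_0\cup\{p_1,\dots,p_{d-4}\})$. Among the new facets are
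  \[
  F:=\conv(G_0\cup\{o,p_1,\dots,p_{d-4}\}),
  \]
  which is an iterated pyramid over $G_0$, and one simplex for each edge
  of $G_0$ that contains this edge.

  The next step serves to exclude unwanted dualities. Choose three vertices
  $w_1,w_2,w_3$ of $G_0$ and three different simplex facets, the $i$-th of
  which contains $w_i$. Let $k$ be a large integer. For $i=1,2,3$ list the
  $d-1$ vertices of the $i$-th simplex other than $w_i$, and repeat the
  following $ik$ times: stack onto the facet spanned by $w_i$ and the last
  $d-1$ vertices of the list, and append the new vertex to the list. A
  vertex of the list takes part in at most $d-1$ of these steps. Call the
  result $T$, and let $L$ be its face lattice. The degree of $w_i$ in the
  graph of $T$ is $ik+O(1)$. All other vertex degrees, and the numbers of
  ridges in the facets of $T$, are bounded independently of $k$.

  By Proposition~\ref{prop:force}(1) there are realizations $T^+$ and $T^-$
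  of $L$ in which $G_0$ is projectively equivalent to $G^+$ and to $G^-$,
  respectively. The cone of $F$ is the direct sum of the cone of $G_0$ and
  an orthant. So Theorem~\ref{thm:polygon}(2) shows that the assumption of
  Proposition~\ref{prop:double} holds for the duality $\tau_F$ of
  Example~\ref{ex:pyr}. Thus $\Dbl(L,F,\tau_F)$ is the face lattice of a
  $d$-polytope~$P$. By Lemma~\ref{lem:star} the map $y\leftrightarrow y^*$
  is a strongly involutive duality of $P$. Different values of $k$ give
  different numbers of vertices.

  The vertices of $P$ are the vertices of $T$, and the starred vertices
  $y^*$ for the facets $y\ne F$ of~$T$. A vertex of $T$ has one starred
  neighbour if it lies in $F$, and none otherwise. So the complement of the
  graph of $P$ is connected, and $P$ is not a join. The degree of a starred
  vertex $y^*$ is the number of ridges in $y$. Hence, for large $k$, each of
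  $w_1,w_2,w_3$ is the only vertex of its degree in $P$. Every automorphism
  of the face lattice of $P$ fixes these three vertices. It therefore fixes
  the smallest face containing them, which is $G_0$, and then it fixes all
  vertices of this polygon. Two dualities differ by an automorphism, so
  \begin{equation}\label{eq:delta}
    \delta(v)=v^*\qquad\text{for every duality $\delta$ of $P$ and every
    vertex $v$ of $G_0$.}
  \end{equation}

  Now suppose that $Q$ is a projectively self-dual realization of $P$, with
  a bilinear form $b$ and a duality $\delta$ as in \eqref{eq:form}. All
  proper faces of $T_\CC$ other than $F_0$ have survived in $P$. So the
  face $G_0$ of $Q$ satisfies $\CC$, by Proposition~\ref{prop:force}(2). On
  the other hand, let $v$ and $w$ be vertices of $G_0$. By \eqref{eq:form}
  and \eqref{eq:delta} we have $b(\hat v,\hat w)=0$ if and only if
  $w\le v^*$. By the definition of the double this means $w\le\tau_F(v)$,
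  that is, $w$ lies on the edge of $G_0$ opposite to $v$. Thus the
  restriction of $b$ to the linear span of the cone of $G_0$ is a form of
  the kind excluded by Theorem~\ref{thm:polygon}(3).
\end{proof}

\subsection{Previously known examples}\label{subsec:known}

\subsubsection{Low dimensions}

Segments and regular polygons are self-polar when suitably centered and
scaled. Every $3$-polytope has a realization whose edges are tangent to
the unit sphere and whose points of tangency have their barycenter at the
origin. This realization is unique up to orthogonal maps; see
\cite[Lect.~4]{Zie} and \cite{Spr}. Its polar has its edges tangent at the
same points, so it is the distinguished realization of the dual polytope.
Hence every self-dual $3$-polytope has a self-polar realization.

\subsubsection{Symmetries that cannot be realized}

Bokowski, Ewald and Kleinschmidt \cite{BEK} found a $4$-polytope with a
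combinatorial automorphism that is not affine in any realization.
Paffenholz \cite{Paf} applied the $E_t$-construction of \cite{PZ} to
products of two polygons. He obtained self-dual $4$-polytopes $E_{mn}$,
many of which again have automorphisms that cannot be realized.

These are the closest earlier results that we know. Such an automorphism
rules out the dualities of which it is a power. It gives no information
about involutive dualities, and a self-polar realization has to realize
only one duality. In Theorem~\ref{thm:main} the obstruction applies
directly to an involution, and all other dualities are covered by
\eqref{eq:delta}.

\section{Some corollaries}\label{sec:corollaries}

Together with the classical facts of Section~\ref{subsec:known},
Theorem~\ref{thm:main} settles Jensen's question in each dimension.

\begin{corollary}
  Every self-dual $d$-polytope has a self-polar realization if and only if
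  $d\le3$.\qed
\end{corollary}

A cone is \emph{self-dual} if it equals its dual cone for some inner
product. A pointed polyhedral cone is a direct sum of two smaller cones
exactly if its cross section is a join. So passing to cones yields the
following.

\begin{corollary}
  For every $n\ge5$ there are infinitely many combinatorial types of
  irreducible pointed polyhedral cones in $\R^n$ that have a strongly
  involutive duality, but are not the type of any self-dual cone. They are
  not even the type of a cone that is linearly isomorphic to its dual.\qed
\end{corollary}

A \emph{slack matrix} of a polytope lists the values of linear forms that
define the facets of its cone at generators of the extreme rays. Rows and
columns may be ordered and positively scaled at will. Gouveia and
Louren\c{c}o \cite{GL} showed that a cone is self-dual if and only if it has
a positive semidefinite slack matrix. Our examples show that the zero
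pattern alone does not even guarantee a symmetric one.

\begin{corollary}
  For every $d\ge4$ there is a $d$-polytope with a slack matrix that has a
  symmetric zero pattern and positive diagonal, although no realization of
  the polytope has a symmetric slack matrix.
\end{corollary}

\begin{proof}
  Take $P$ from Theorem~\ref{thm:main}, and order the facets according to
  the strongly involutive duality. This gives the required zero pattern.

  A slack matrix of a realization $Q$ has the form $V^{\mathsf T}W$. Here
  the columns of $V$ generate the extreme rays of $\hat Q$, the columns of
  $W$ generate those of the dual cone, and both matrices have rank $d+1$.
  If $V^{\mathsf T}W$ is symmetric, then $V$ and $W$ have the same row space.
  So $W=BV$ for an invertible matrix $B$, which maps $\hat Q$ onto its dual
  cone. This is impossible by Theorem~\ref{thm:main}.
\end{proof}

\section{Open Problems}

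\begin{enumerate}
\item Our examples are large. Find the least number of vertices of a
  self-dual $4$-polytope without a self-polar realization.
\item Decide whether there is such an example that is $2$-simplicial and
  $2$-simple. The polytopes $E_{mn}$ are a natural test case.
\item Determine the complexity of deciding whether a given self-dual
  $4$-polytope has a self-polar realization.
\end{enumerate}

\end{document}
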